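\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{as}{Assumption}
\newtheorem{rek}{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cov}{{\rm Cov}}
\newcommand{\dd}{{\rm d}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\bS}{\boldsymbol{\Sigma}}
\newcommand{\bD}{\boldsymbol{\Delta}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\nm}[2]{\|#1\|_{L^{#2}}}

\title{\Large\bf A Short Proof of the Convergence Rates for Estimating the Covariance Matrix of High-dimensional Noise in High-frequency Data}
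\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chang, Hu, Liu and Tang derived the convergence rate of a localized estimator for the covariance matrix of high-dimensional, serially dependent noise observed asynchronously on top of a diffusion. We give a short proof of their theorem. The estimator is a positive semi-definite form, so the Cauchy--Schwarz inequality disposes of every term that mixes signal and noise. The two remaining terms are both controlled by one elementary martingale inequality. The proof needs neither independence between signal and noise nor a tail condition on the supremum of the volatility, and the spectral norm rate of the thresholded estimator follows in a few lines. We also give a self-contained proof of the minimax lower bounds, and identify a restriction on the dimension that the spectral norm lower bound requires.
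\end{abstract}

\section{Introduction}

Measurements taken at very high frequency, such as transaction prices, are usually modelled as a continuous signal plus noise. Most of the literature aims to remove the noise, but its distribution is informative too. \cite{JLZ} estimated the moments of a univariate noise, and \cite{CPV} estimated the noise covariance matrix in fixed dimension. \cite{CHLT}, hereafter CHLT, treated the case where the dimension $p$ is large, the noise is $\alpha$-mixing, and the components are observed at different times. Their main theorem states that an average of products of increments over about $K$ sampling intervals estimates all entries of the noise covariance matrix at the rate $(Kn_*^{-1}\log p)^{1/2}$, where $n_*$ is the order of the number of observation times shared by two components. Thresholding then yields a rate in the spectral norm, and both rates are minimax optimal when $K$ is bounded.

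The proof in CHLT, which is the only one we know, develops a separate theory for each type of term in the estimation error. The noise terms are handled by the Fuk--Nagaev inequality for mixing sequences \citep[Theorem 6.2]{Rio}. The signal term is split into four parts and handled by truncating the volatility and applying exponential bounds from \cite{FLY}. The cross terms are handled by conditioning on the signal, bounding its largest increment, and invoking the cumulant method of \cite{SS}.

Our proof replaces all of this by two observations. First, the estimator is a positive semi-definite bilinear form in the data. In the associated seminorm the noise has size of order one, while the signal has size of order $(Kn_*^{-1}\log p)^{1/2}$, which is already the target rate. Hence no cancellation is needed in the cross terms. Second, both the noise and the signal can be bounded with the inequality $e^x\le1+x+x^2$ for $x\le 1$ and a product of mean one (Lemma \ref{lem:mart}). Beyond this, the upper bounds use only Davydov's covariance inequality and It\^o's formula. No concentration or coupling theorem is quoted.

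The ingredients have precedents. The closest to our first step is \citet[Assumption 2.2 and Theorem 2.1]{FLM}, where a contamination of the data affects a covariance estimator through its mean square. Lemma \ref{lem:mart} is a version of the exponential martingale argument of \cite{Freedman}. Alternate blocks go back to Bernstein, and bounding conditional expectations by mixing coefficients goes back to \cite{McLeish}. The thresholding step follows \cite{BL} and \cite{CZ}. For the spectral norm lower bound, CHLT refer to two technical lemmas of \cite{CZ}. We keep the strategy of the latter paper, but stratify its prior so that the $\chi^2$ calculation factorizes. \cite{RT} gave a short proof of the corresponding bound in the $\ell_1$ operator norm, which does not imply the spectral one.

Section \ref{sec:meth} describes the model and the estimators. Section \ref{sec:theory} states the results, numbered as in CHLT, and Section \ref{sec:disc} discusses their scope. The proofs are in Section \ref{sec:proofs}. The main result, Theorem \ref{th:1}, is proved completely in Sections \ref{sec:pf1}--\ref{sec:pfsignal}.

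\section{Methodology}\label{sec:meth}

\subsection{Model and data}

Let $[m]=\{1,\ldots,m\}$ and let $I(\cdot)$ be the indicator function. For a matrix, $|\cdot|_\infty$, $\|\cdot\|_\infty$ and $\|\cdot\|_2$ denote the largest absolute entry, the largest absolute row sum and the spectral norm. For a random variable, $\nm{\xi}{m}=(\E|\xi|^m)^{1/m}$. The symbols $\lesssim$, $\gtrsim$ and $\asymp$ hide constants that do not depend on $n$, on the model, or on any index, including the order $m$ of a moment. Relations are asserted for all sufficiently large $n$.

Fix $T>0$. The signal $\bX_t=(X_{1,t},\ldots,X_{p,t})^\top$ satisfies
\[
\dd X_{i,t}=\mu_{i,t}\,\dd t+\sigma_{i,t}\,\dd B_{i,t}\,,\qquad t\in[0,T]\,,
\]
where the $B_{i,t}$ are arbitrarily correlated standard Brownian motions and $\mu_{i,t},\sigma_{i,t}$ are progressively measurable, all relative to a filtration $(\cF_t)$. The $i$th component is observed on a deterministic grid $\cG_i\subset[0,T]$ as
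\[
Y_{i,t}=X_{i,t}+U_{i,t}\,,\qquad t\in\cG_i\,.
\]
Let $t_1<\cdots<t_n$ be the points of $\cup_i\cG_i$. The noise vectors $\bU_{t_k}=(U_{1,t_k},\ldots,U_{p,t_k})^\top$ have mean zero and a common covariance matrix $\bS_u=(\sigma_{u,i,j})_{p\times p}$. They need not be stationary or independent of $\bX$. Define
\[
\alpha_n(m)=\sup|\PP(E\cap F)-\PP(E)\PP(F)|\,,
\]
the supremum being over all $s$, all $E\in\sigma(\bU_{t_k}:k\le s)$ and all $F\in\sigma(\bU_{t_k}:k\ge s+m)$.

\begin{as}\label{as:mix}
For constants $C_1>1$, $C_2>0$ and $\varphi\in(0,\infty]$, and a sequence $L_n>0$ that may diverge, $\alpha_n(m)\le C_1\exp\{-C_2(m/L_n)^\varphi\}$ for all $m\ge1$. For $\varphi=\infty$ this means that $\alpha_n(m)=0$ when $m>L_n$.
\end{as}

\begin{as}\label{as:grid}
There is a sequence of integers $n_*\to\infty$ such that, uniformly in $i,j\in[p]$, the grid $\cG_i\cap\cG_j$ has $n_{i,j}\asymp n_*$ points and all its gaps are $\asymp n_*^{-1}$.
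\end{as}

\subsection{Covariance matrix estimation of $\bU_{t_k}$}

Choose an integer $K\ge1$, which may diverge, and a fixed integer $\Delta_K\ge0$. Put $D=K+\Delta_K$. Given a pair $(i,j)$, write $N=n_{i,j}$, list $\cG_i\cap\cG_j$ as $s_1<\cdots<s_N$, and let $S_k=\{\ell\in[N]:K\le|\ell-k|\le D\}$. These sets are nonempty when $N\ge2K$, as will always be the case. For functions $y,y'$ on this grid, set
\begin{equation}\label{eq:Q}
Q(y,y')=\frac1{2N}\sum_{k=1}^N\frac1{|S_k|}\sum_{\ell\in S_k}(y_{s_\ell}-y_{s_k})(y'_{s_\ell}-y'_{s_k})\,.
\end{equation}
We suppress the dependence of $Q$ on $(i,j)$. The estimator of CHLT is $\widehat\bS_u=(\hat\sigma_{u,i,j})_{p\times p}$ with $\hat\sigma_{u,i,j}=Q(Y_i,Y_j)$. Its thresholded version is
\[
\widehat\bS_u^{\rm thre}=\big\{\hat\sigma_{u,i,j}I(|\hat\sigma_{u,i,j}|\ge\beta\delta)\big\}_{p\times p}\,,\qquad\delta=(Kn_*^{-1}\log p)^{1/2}\,,
\]
for a constant $\beta>0$. It is designed for the sparse class
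\[
\mathcal H(q,c_p,M)=\Big\{\bS_u:\max_i\sigma_{u,i,i}\le M,\ \max_i\sum_{j=1}^p|\sigma_{u,i,j}|^q\le c_p\Big\}\,,
\]
where $q\in[0,1)$ and $M>0$ are fixed and $0^0=0$.

\section{Theoretical analysis}\label{sec:theory}

As in CHLT, we suppose throughout that $p\ge n_*^\kappa$ for a constant $\kappa>0$. The last two assumptions concern tails.

\begin{as}\label{as:noise}
For constants $C_3>1$ and $C_4>0$, $\PP(|U_{i,t_k}|>x)\le C_3\exp(-C_4x^2)$ for all $i\in[p]$, $k\in[n]$ and $x>0$.
\end{as}

\begin{as}\label{as:signal}
For constants $C_5>0$ and $C_6>1$, both $\E\exp(C_5\mu_{i,t}^2)$ and $\E\exp(C_5\sigma_{i,t}^2)$ are at most $C_6$ for all $i\in[p]$ and $t\in[0,T]$.
\end{as}

Let $\mathcal P_1$ be the class of models, grids included, that satisfy Assumptions \ref{as:mix}--\ref{as:signal}. Let $\mathcal P_2$ be the subclass with $\bS_u\in\mathcal H(q,c_p,M)$.

\begin{theorem}\label{th:1}
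Suppose that $K>L_n$ and
\begin{gather}
\log p=o\big[\min\{(n_*L_n^{-2}K)^{\varphi/(3\varphi+2)},(n_*K^{-1})^{1/3}\}\big]\,,\label{eq:c1}\\
K^{-\varphi}L_n^\varphi\log\{n_*(K\log p)^{-1}\}=o(1)\,.\label{eq:c2}
\end{gather}
If $\varphi=\infty$, the first exponent in \eqref{eq:c1} is $1/3$ and \eqref{eq:c2} is void. Then
\[
\sup_{\mathcal P_1}\E\big(|\widehat\bS_u-\bS_u|_\infty\big)\le\sup_{\mathcal P_1}\big\{\E\big(|\widehat\bS_u-\bS_u|_\infty^2\big)\big\}^{1/2}\lesssim(Kn_*^{-1}\log p)^{1/2}\,.
\]
\end{theorem}

\begin{rek}
This contains Theorem 1 of CHLT. Assumptions \ref{as:mix}--\ref{as:noise} are theirs, and Assumption \ref{as:signal} follows from their Assumption 4 on taking $\theta=C_5$ there. They further require that $\bU$ be independent of $\bX$ and that $\PP(\sup_t\sigma_{i,t}>x)\le C\exp(-cx^\gamma)$ for some $\gamma>0$. They also have the exponent $\min\{\gamma/(\gamma+4),1/3\}$ where \eqref{eq:c1} has $1/3$.
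\end{rek}

The next result shows that the rate is optimal for bounded $K$. Infima are over all estimators.

\begin{theorem}\label{th:2}
If $n/n_*\lesssim p$ and $\log p\lesssim n_*$, then
\[
\inf_{\widetilde\bS}\sup_{\mathcal P_1}\E\big(|\widetilde\bS-\bS_u|_\infty\big)\gtrsim(n_*^{-1}\log p)^{1/2}\,.
\]
\end{theorem}

The corresponding pair of results for the spectral norm is as follows.

\begin{theorem}\label{th:3}
Under the conditions of Theorem {\rm\ref{th:1}}, for every fixed $A>0$ and every sufficiently large constant $\beta$,
\[
\sup_{\mathcal P_2}\E\big(\|\widehat\bS_u^{\rm thre}-\bS_u\|_2^2\big)\lesssim c_p^2(Kn_*^{-1}\log p)^{1-q}+p^{-A}\,.
\]
For large $A$ the last term can be omitted, provided that $c_p$ is at least a fixed negative power of $p$.
\end{theorem}

\begin{theorem}\label{th:4}
Suppose that $n/n_*\lesssim p$, $2\le c_p\lesssim(n_*/\log p)^{(1-q)/2}$, and $c_p(n_*/\log p)^{q/2}\lesssim p^\eta$ for a constant $\eta<1/2$. Then
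\[
\inf_{\widetilde\bS}\sup_{\mathcal P_2}\E\big(\|\widetilde\bS-\bS_u\|_2^2\big)\gtrsim c_p^2(n_*^{-1}\log p)^{1-q}\,.
\]
\end{theorem}

\begin{rek}\label{rek:compare}
Theorems \ref{th:2}--\ref{th:4} differ from the statements in CHLT in the following ways.

(i) The condition $\log p\lesssim n_*$ in Theorem \ref{th:2} is used tacitly there. It is necessary, since the zero estimator has bounded risk.

(ii) The proof of Theorem 3 there absorbs a remainder $o(\delta^2)$ into $c_p^2\delta^{2-2q}$, which presumes that $c_p$ is not too small. We display the remainder, which is $o(\delta^2)$ for $A>1/\kappa$.

(iii) In Theorem 4 there, the only condition on $c_p$ is $c_p\lesssim n_*^{(1-q)/2}(\log p)^{-(3-q)/2}$. This implies both of our upper bounds on $c_p$ when $\kappa>1$, which is the setting of \cite{CZ}. For small $\kappa$ it does not suffice. Take $\varphi=\infty$, $L_n=1/2$, $K=1$, $q=0$, $p=\lfloor n_*^{1/10}\rfloor$ and $c_p=n_*^{2/5}$. Then Theorem \ref{th:1} and $\|\cdot\|_2\le p|\cdot|_\infty$ bound the minimax risk by a multiple of $p^2n_*^{-1}\log p=o(c_p^2n_*^{-1}\log p)$. We have also added the condition $c_p\ge2$, which leaves room for off-diagonal entries when $q=0$.
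\end{rek}

\section{Discussion}\label{sec:disc}

The proof shows what each condition is for. Condition \eqref{eq:c2} makes the bias from the autocovariances of the noise negligible. Condition \eqref{eq:c1} ensures that the summands in Lemma \ref{lem:mart}, namely rescaled blocks of noise and squared increments of the signal, are at most one with high probability. The signal enters the tail bound only through $Q(X_i,X_i)$, so its dependence on the noise is irrelevant. We do not revisit the results of CHLT on bias correction and jumps, and we do not close the gap between the upper and lower bounds when $K$ diverges.

\section{Proofs}\label{sec:proofs}

Write $r=\log p$ and $h=K/n_*$, so that $\delta^2=hr$. With $1/\infty=0$, condition \eqref{eq:c1} says that
\begin{equation}\label{eq:small}
hr^3\to0\qquad\text{and}\qquad L_n^2r^{3+2/\varphi}/(n_*K)\to0\,.
\end{equation}
Assumptions \ref{as:noise} and \ref{as:signal} are used only through
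\begin{equation}\label{eq:mom}
\nm{U_{i,t_k}}{m}+\nm{\mu_{i,t}}{m}+\nm{\sigma_{i,t}}{m}\lesssim m^{1/2}\,,\qquad m\ge1\,.
\end{equation}
The inequality of \cite{Davydov} states that if $\xi$ is a function of $(\bU_{t_k})_{k\le s}$ and $\xi'$ is a function of $(\bU_{t_k})_{k\ge s+m}$, then
\begin{equation}\label{eq:dav}
|\cov(\xi,\xi')|\le12\,\alpha_n^{1/2}(m)\nm{\xi}{4}\nm{\xi'}{4}\,.
\end{equation}
It remains valid when $m$ is counted along a subgrid $\cG_i\cap\cG_j$, because $\alpha_n$ is non-increasing.

Adapting a notation from random matrix theory \citep{EKY}, we write $\xi\prec c$ if for every $A>0$ there is a constant $C_A$ such that $\PP(|\xi|>C_Ac)\le p^{-A}$ for large $n$, uniformly over models and indices. Such bounds can be added and multiplied. By the union bound and $n_*\le p^{1/\kappa}$, they also hold for maxima of $O(p^2+n_*)$ variables. Markov's inequality of order $r$ gives
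\begin{equation}\label{eq:markov}
\PP\big(|\xi|>e^A\nm{\xi}{r}\big)\le p^{-A}\qquad\text{for every }A>0\,.
\end{equation}
In particular, if $O(n_*)$ variables $\xi_l$ satisfy $\max_l\nm{\xi_l}{r}\to0$, then $\sum_l\PP(|\xi_l|>1)\le p^{-A}$ for every fixed $A$ and large $n$.

\subsection{Proof of Theorem \ref{th:1}}\label{sec:pf1}

We use two propositions, proved in Sections \ref{sec:pfnoise} and \ref{sec:pfsignal}. In both, the conditions of Theorem \ref{th:1} are in force, $Q$ is the form \eqref{eq:Q} of the pair $(i,j)$, and $a,a'\in\{i,j\}$.

\begin{proposition}\label{pn:noise}
$Q(U_a,U_{a'})-\sigma_{u,a,a'}\prec\delta$.
\end{proposition}

\begin{proposition}\label{pn:signal}
{\rm(i)} $\nm{X_{a,t}-X_{a,s}}{m}^2\lesssim m^3|t-s|$ for $m\ge2$ and $s,t\in[0,T]$. {\rm(ii)} $Q(X_a,X_a)\prec\delta^2$.
\end{proposition}

The form $Q$ is symmetric and positive semi-definite. With $|y|_Q=Q(y,y)^{1/2}$, the Cauchy--Schwarz inequality gives
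\[
|\hat\sigma_{u,i,j}-\sigma_{u,i,j}|\le|Q(U_i,U_j)-\sigma_{u,i,j}|+|X_i|_Q|U_j|_Q+|U_i|_Q|X_j|_Q+|X_i|_Q|X_j|_Q\,.
\]
Since $\delta\to0$ and $\sigma_{u,a,a}\lesssim1$, the propositions give $|U_a|_Q\prec1$ and $|X_a|_Q\prec\delta$. So the right-hand side is $\prec\delta$, and therefore $\cE:=|\widehat\bS_u-\bS_u|_\infty\prec\delta$.

By \eqref{eq:mom} and Proposition \ref{pn:signal}(i), the increments of $Y_a$ are bounded in $L^8$. Hence $\nm{\hat\sigma_{u,i,j}}{4}\lesssim1$ and $\E(\cE^4)\lesssim p^2$. Together with $\cE\prec\delta$, this shows that for every $A>0$ there is a constant $C_A$ with
\begin{equation}\label{eq:tail}
\E\{\cE^2I(\cE>C_A\delta)\}\le\{\E(\cE^4)\,\PP(\cE>C_A\delta)\}^{1/2}\le p^{-A}\,.
\end{equation}
Take $A=1/\kappa$. Then $p^{-A}\le n_*^{-1}\le\delta^2$, so $\E(\cE^2)\lesssim\delta^2$. $\hfill\Box$

\subsection{Proof of Proposition \ref{pn:noise}}\label{sec:pfnoise}

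Both propositions rest on the following lemma.

\begin{lemma}\label{lem:mart}
Let $x_1,\ldots,x_J$ be square integrable and adapted to a filtration $(\mathcal A_l)_{l=0}^J$. For $t>0$,
\[
\PP\bigg\{\sum_lx_l>t+\sum_l\E(x_l+x_l^2\mid\mathcal A_{l-1})\bigg\}\le e^{-t}+\sum_l\PP(x_l>1)\,.
\]
\end{lemma}

\begin{proof}
Let $W_l=1+x_l+x_l^2>0$ and $Z=\prod_lW_l/\E(W_l\mid\mathcal A_{l-1})$. Successive conditioning gives $\E Z=1$, so $\PP(\log Z>t)\le e^{-t}$. If every $x_l\le1$, then $x_l\le\log W_l$, and $\log y\le y-1$ yields $\sum_lx_l\le\log Z+\sum_l\E(x_l+x_l^2\mid\mathcal A_{l-1})$.
\end{proof}

Write $Q(U_a,U_{a'})=N^{-1}\sum_{k=1}^N\zeta_k$, where
\[
\zeta_k=\frac1{2|S_k|}\sum_{\ell\in S_k}(U_{a,s_\ell}-U_{a,s_k})(U_{a',s_\ell}-U_{a',s_k})\,.
\]
The variable $\zeta_k$ involves the noise only at times $s_\ell$ with $|\ell-k|\le D$, and $\nm{\zeta_k}{m}\lesssim m$ by \eqref{eq:mom}. Expanding the product and using \eqref{eq:dav} and \eqref{eq:c2}, we get $|\E\zeta_k-\sigma_{u,a,a'}|\lesssim\alpha_n^{1/2}(K)\lesssim\delta$. It therefore suffices to prove that
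\begin{equation}\label{eq:goal}
\lambda\sum_{k=1}^N(\zeta_k-\E\zeta_k)\prec r\,,\qquad\text{where }\lambda=\{r/(n_*K)\}^{1/2}\,,
\end{equation}
because $r/(\lambda N)\asymp\delta$. We note that \eqref{eq:dav} and Assumption \ref{as:mix} imply
\begin{equation}\label{eq:var}
\max_k\sum_{\ell=1}^N|\cov(\zeta_k,\zeta_\ell)|\lesssim D+\sum_{m\ge1}\alpha_n^{1/2}(m)\lesssim K+L_n\lesssim K\,.
\end{equation}

Fix $A>0$. Cut $[N]$ into consecutive blocks of length $b=2D+\lceil L_n(C_*r)^{1/\varphi}\rceil$, the last possibly shorter, where the constant $C_*$ is chosen below. Keep either the odd or the even blocks, and choose a sign. Let $x_1,\ldots,x_J$ be the sums of $\pm\lambda(\zeta_k-\E\zeta_k)$ over the blocks kept, and let $\mathcal A_l=\sigma(x_1,\ldots,x_l)$, with $\mathcal A_0$ trivial. Then $\E x_l=0$, and by \eqref{eq:var} and \eqref{eq:small},
\[
\sum_l\E x_l^2\le C\lambda^2n_*K=Cr\,,\qquad\max_l\nm{x_l}{r}\lesssim\lambda br\to0\,.
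\]
Thus $\sum_l\PP(x_l>1)\le p^{-A}$ by \eqref{eq:markov}.

It remains to remove the conditioning in Lemma \ref{lem:mart}. Put $y_l=x_l+x_l^2$ and $R_l=\E(y_l\mid\mathcal A_{l-1})-\E y_l$. The noise entering $x_l$ comes more than $L_n(C_*r)^{1/\varphi}$ steps after the noise entering $x_1,\ldots,x_{l-1}$, and $\nm{y_l}{4}\lesssim1$. Hence \eqref{eq:dav} gives
\[
\E|R_l|=\cov\{{\rm sgn}(R_l),y_l\}\lesssim p^{-C_2C_*/2}\,.
\]
Since $J\lesssim p^{1/\kappa}$, a large enough $C_*$ ensures that $\PP(\sum_l|R_l|>1)\le p^{-A}$. Lemma \ref{lem:mart} with $t=Ar$ now yields
\[
\PP\bigg(\sum_lx_l>Ar+Cr+1\bigg)\le3p^{-A}\,.
\]
A union bound over the two parities and the two signs proves \eqref{eq:goal}. $\hfill\Box$

\subsection{Proof of Proposition \ref{pn:signal}}\label{sec:pfsignal}

We omit the subscript $a$. Part (i) is a standard computation. Let $s<t$. By \eqref{eq:mom}, the drift contributes $O\{m^{1/2}(t-s)\}$ to $\nm{X_t-X_s}{m}$. Let $Z_v=\int_s^v\sigma_w\,\dd B_w$, stopped when $|Z|$ reaches a level $c$. The norm $\nm{Z_v}{m}$ is non-decreasing in $v$, so It\^o's formula and H\"older's inequality give
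\[
\nm{Z_t}{m}^m\le m^2\int_s^t\nm{Z_v}{m}^{m-2}\nm{\sigma_v}{m}^2\,\dd v\lesssim m^3(t-s)\nm{Z_t}{m}^{m-2}\,.
\]
Divide by $\nm{Z_t}{m}^{m-2}$ and let $c\to\infty$, using Fatou's lemma.

For (ii), since $|S_k|\ge1$,
\[
Q(X,X)\le\frac1N\sum_{d=K}^D\sum_{k=1}^{N-d}(X_{s_{k+d}}-X_{s_k})^2\,.
\]
Group the terms by $d$ and by the residue of $k$ modulo $d$. This produces $O(K)$ sums of the form $\sum_l\xi_l^2$, where $\xi_l=X_{v_l}-X_{v_{l-1}}$ and $v_0<v_1<\cdots$ are $O(n_*)$ times with gaps $O(h)$. As $Kr/N\asymp\delta^2$, it suffices to show that each such sum is $\prec r$.

Let $V=\sum_l\E(\xi_l^2\mid\cF_{v_{l-1}})$. The Cauchy--Schwarz inequality and the It\^o isometry give
\[
\E(\xi_l^2\mid\cF_{v_{l-1}})\le2\int_{v_{l-1}}^{v_l}\E(T\mu_t^2+\sigma_t^2\mid\cF_{v_{l-1}})\,\dd t\,.
\]
Conditional expectation contracts $L^r$, so $\nm{V}{r}\lesssim r$ by \eqref{eq:mom}, and $V\prec r$ by \eqref{eq:markov}. Apply Lemma \ref{lem:mart} with $\mathcal A_l=\cF_{v_l}$ and $x_l=\min(\xi_l^2,1)$. These satisfy $x_l\le1$ and $x_l+x_l^2\le2\xi_l^2$, so
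\[
\PP\bigg(\sum_l\xi_l^2>Ar+2V\bigg)\le p^{-A}+\sum_l\PP(|\xi_l|>1)\,.
\]
By (i) and \eqref{eq:small}, $\nm{\xi_l}{r}^2\lesssim hr^3\to0$. The last sum is thus at most $p^{-A}$ by \eqref{eq:markov}, and $\sum_l\xi_l^2\prec r$. $\hfill\Box$

\subsection{Proof of Theorem \ref{th:2}}\label{sec:pf2}

Both lower bounds use one prior. Let $\nu>0$ be a constant, $\varepsilon=(\nu n_*^{-1}\log p)^{1/2}$, and let $k\ge1$ be an integer such that
\begin{equation}\label{eq:k}
k\varepsilon\le1/2\,,\qquad k^2p^{4\nu}=o(p)\,.
\end{equation}
Put $s=\lfloor p/(2k)\rfloor$ and $R=\lfloor ks/2\rfloor$, and fix disjoint sets $I_1,\ldots,I_k\subset[p]\setminus[R]$ of size $s$. Draw $(J_{m,g})_{m\in[R],g\in[k]}$ uniformly from the arrays in which $J_{m,g}\in I_g$ and no value occurs more than $k$ times. Such arrays exist because $R\le ks$. Independently, draw independent fair bits $\gamma_1,\ldots,\gamma_R\in\{0,1\}$. With $\be_1,\ldots,\be_p$ the standard basis, define
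\[
\bS=\bI+\varepsilon\sum_{m=1}^R\gamma_m\sum_{g=1}^k\big(\be_m\be_{J_{m,g}}^\top+\be_{J_{m,g}}\be_m^\top\big)\,.
\]
Each row has at most $k$ nonzero off-diagonal entries, all equal to $\varepsilon$. So $\|\bS-\bI\|_\infty\le1/2$ and $\bS$ is positive definite. The next lemma is proved in Section \ref{sec:pflem}.

\begin{lemma}\label{lem:test}
Assume \eqref{eq:k}. For large $n$ and every $m\in[R]$, any possibly randomized estimator of $\gamma_m$ based on $n_*$ independent $N(\mathbf0,\bS)$ vectors errs with probability at least $1/4$, averaged over the prior.
\end{lemma}

To embed the prior in $\mathcal P_1$, take $\bX\equiv\mathbf0$ and let the $\bU_{t_l}$ be independent $N(\mathbf0,c_0\bS)$ vectors, where $c_0=\min\{1,M,1/(2C_4)\}$. As in CHLT, observe all components at $n_*$ times and one component at each of the other $n-n_*$ times. To satisfy Assumption \ref{as:grid}, space the common times equally over $[0,T]$ and subdivide each gap by $\lceil(n-n_*)/\{p(n_*-1)\}\rceil=O(1)$ equally spaced points. Replace each new point by $p$ distinct points, one for each component, lying within a quarter of the new mesh from it, and retain $n-n_*$ of these. The resulting models also satisfy all the assumptions of CHLT. The single observations are independent $N(0,c_0)$ variables whatever $\bS$ is, so Lemma \ref{lem:test} applies to the full data.

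Now take $k=1$ and $\nu\le1/8$ so small that $\varepsilon\le1/2$. Given $\widetilde\bS=(\tilde\sigma_{i,j})$, estimate $\gamma_1$ by $I(\max_{j\ne1}|\tilde\sigma_{1,j}|>c_0\varepsilon/2)$. An error forces $|\widetilde\bS-c_0\bS|_\infty\ge c_0\varepsilon/2$. The Bayes risk is therefore at least $c_0\varepsilon/8$. $\hfill\Box$

\subsection{Proof of Theorem \ref{th:3}}

Let $\tau=\beta\delta$, and let $d_{i,j}$ be the absolute error of the $(i,j)$ entry of $\widehat\bS_u^{\rm thre}$. Always $d_{i,j}\le\cE+\tau$, so $d_{i,j}\le3\cE$ if $\cE>\tau/2$. Suppose that $\cE\le\tau/2$. Then $d_{i,j}\le3\tau/2$, and $d_{i,j}=|\sigma_{u,i,j}|$ whenever $|\sigma_{u,i,j}|<\tau/2$. Hence
\[
d_{i,j}\le3\min(|\sigma_{u,i,j}|,\tau)\le3|\sigma_{u,i,j}|^q\tau^{1-q}\,.
\]
Since $\|\cdot\|_2\le\|\cdot\|_\infty$ for symmetric matrices, in all cases
\[
\|\widehat\bS_u^{\rm thre}-\bS_u\|_2\le3c_p\tau^{1-q}+3p\,\cE I(\cE>\tau/2)\,.
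\]
Square, take expectations, and apply \eqref{eq:tail} with $A+2$ in place of $A$ and $\beta\ge2C_{A+2}$. The last assertion holds because $\delta^2\ge p^{-1/\kappa}$. $\hfill\Box$

\subsection{Proof of Theorem \ref{th:4}}

Use the models of Section \ref{sec:pf2}, with $\nu$ so small that $4\nu<1-2\eta$ and $c_p\varepsilon^{1-q}\le1$, and with $k=\lfloor c_p\varepsilon^{-q}/2\rfloor$. Then $\varepsilon\le1$, $k\ge1$, $k\asymp c_p\varepsilon^{-q}$, and \eqref{eq:k} holds. Also $1+k\varepsilon^q\le c_p$, so $c_0\bS\in\mathcal H(q,c_p,M)$.

Let $\bv$ be the indicator vector of $\cup_gI_g$. It has $\bv^\top\bv=ks$ and $(\bS\bv)_m=k\varepsilon\gamma_m$ for $m\in[R]$. Estimate $\gamma_m$ by $I\{(\widetilde\bS\bv)_m>c_0k\varepsilon/2\}$. An error makes the $m$th coordinate of $(\widetilde\bS-c_0\bS)\bv$ at least $c_0k\varepsilon/2$ in absolute value. By Lemma \ref{lem:test}, the Bayes risk satisfies
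\[
\E\big(\|\widetilde\bS-c_0\bS\|_2^2\big)\ge\frac1{ks}\cdot\frac R4\cdot\Big(\frac{c_0k\varepsilon}2\Big)^2\gtrsim c_p^2\varepsilon^{2-2q}\,.
\]
This is the required bound. $\hfill\Box$

\subsection{Proof of Lemma \ref{lem:test}}\label{sec:pflem}

Reveal $\gamma_{m'}$ and $J_{m',g}$ for all $m'\ne m$ and $g\in[k]$, which can only help the estimator. Conditionally on them, $\gamma_m,J_{m,1},\ldots,J_{m,k}$ are independent and $\gamma_m$ is a fair bit. Moreover, $J_{m,g}$ is uniform on the elements of $I_g$ used fewer than $k$ times by the other rows, and there are at least $s-R/k\ge s/2$ of these. Put coordinate $m$ first, and let $\ba$ be the indicator vector of $\{J_{m,1},\ldots,J_{m,k}\}$ among the remaining coordinates. Then
\[
\bS=\bS_{\gamma_m\ba}\,,\qquad\text{where }\bS_{\ba}=\begin{pmatrix}1&\varepsilon\ba^\top\\\varepsilon\ba&\bG\end{pmatrix}
\]
and $\bG$ is known. Since $\|\bG-\bI\|_\infty\le1/2$, the symmetric matrix $\bG^{-1}$ has absolute row sums at most $2$. So $\bw=\bG^{-1}\ba$ satisfies $\max_j|w_j|\le2$ and $\sum_j|w_j|\le2k$.

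Let $\ba'$ be an independent copy of $\ba$, with indices $J'_1,\ldots,J'_k$, and let $\rho=\varepsilon^2\bw^\top\ba'$. Then $|\rho|\le2k\varepsilon^2\le1/2$. We have
\[
\bS_{\mathbf0}^{-1/2}\bS_{\ba}\bS_{\mathbf0}^{-1/2}=\bI+\bD\,,\qquad\bD=\be_1\bu^\top+\bu\be_1^\top\,,\qquad\bu=(0,\varepsilon\ba^\top\bG^{-1/2})^\top\,,
\]
and $\|\bD\|_2^2=\bu^\top\bu\le1/2$. Define $\bD'$ and $\bu'$ from $\ba'$ in the same way, so that $\bu^\top\bu'=\rho$ and $\bD\bD'=\rho\be_1\be_1^\top+\bu\bu'^\top$. If $f_{\ba}$ is the density of $N(\mathbf0,\bS_{\ba})$, Gaussian integration gives
\[
\int\frac{f_{\ba}f_{\ba'}}{f_{\mathbf0}}=\{\det(\bI-\bD\bD')\}^{-1/2}=(1-\rho)^{-1}\le e^{2|\rho|}\,.
\]
Let $\chi^2$ be the divergence of the conditional law of the sample under $\gamma_m=1$ from that under $\gamma_m=0$. By convexity, $p^{2\nu x}\le1+p^{4\nu}x/2$ for $x\in[0,2]$. Integrating over the independent indices $J'_g$ first, we obtain
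\[
1+\chi^2=\E(1-\rho)^{-n_*}\le\E\prod_{g=1}^kp^{2\nu|w_{J'_g}|}\le\E\prod_{g=1}^k\bigg(1+\frac{p^{4\nu}}s\sum_{j\in I_g}|w_j|\bigg)\le\exp\Big(\frac{2kp^{4\nu}}s\Big)\,.
\]
This tends to one by \eqref{eq:k}, uniformly in the revealed variables. The total variation distance between the two laws is then eventually at most $1/2$, and every estimator errs with probability at least $1/4$. $\hfill\Box$

\end{document}
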